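\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\begin{center}{\LARGE\bf A short proof of the asymptotic vanishing theorem
for generic unions of multiple points}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

We give a short proof of the following theorem of Alexander and Hirschowitz
\cite[Theorem 1.1]{AH}.

\begin{thm}\label{main}
Let $k$ be any field and $X$ a geometrically integral projective $k$-scheme,
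assumed smooth in codimension one when $\operatorname{char}k>0$. Fix a line
bundle $\cM$ and an ample line bundle $\cL$ on $X$, and an integer $m\geq0$.
Then there is an integer $d_0=d_0(X,\cL,\cM,m)$ such that the restriction map
$$H^0(X,\cM\otimes\cL^d)\longrightarrow H^0(Z,\cO_Z\otimes\cM\otimes\cL^d)$$
has maximal rank whenever $d\geq d_0$ and $Z$ is a generic union of fat points
of multiplicities at most $m$.
\end{thm}

A fat point of multiplicity $j$, or $j$-fold point, is the subscheme with
ideal $\cI_z^j$, where $z$ is a smooth point of $X$. Its degree is its length.
The theorem has the following consequence \cite[Corollary 1.2]{AH}.

\begin{cor}\label{all}
If the degree of $Z$ exceeds a bound depending only on $X,\cL,\cM,m$, then the
restriction map has maximal rank for every $d$.
\end{cor}

\begin{rem}
We use the smoothness hypothesis only to ensure that the induction on the
dimension ends on a smooth curve. For curves it cannot be omitted
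\cite[\S7.3]{AH}.
\end{rem}

The proof in \cite{AH} rests on a differential version of Hirschowitz's Horace
method \cite{Hi}. It also needs two kinds of degeneration of the auxiliary
divisor, and nested inductions on the dimension, the multiplicity, the degree
of that divisor and $d$. We know of no other proof of the general statement.
For double points in $\mathbb P^n$ there are simplified treatments
\cite{Ch,BO}. Explicit bounds are known in special cases, for instance on
surfaces when many of the points are double \cite{BC}, and in $\mathbb P^3$
for multiplicities at most five \cite{BBCS}. All four papers use a
differential Horace argument.

The proof below uses only the ordinary residual exact sequence, for one fixed
divisor. It has no differential lemma, no degeneration of the divisor and no
induction on $m$, and all the finite schemes in it are unions of fat points.
We make no attempt to obtain a small $d_0$.

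Several ingredients are borrowed. From \cite{AH} we take the induction on the
dimension through a divisor of high degree, the language of configurations and
candidates, and the observation that taking a residual shrinks the trace by a
fixed factor. The idea of producing points of low multiplicity early for later
use also comes from there, as do the arguments for curves, which we include in
full. The alternative in Lemma \ref{under} between filling the trace and
running out of points has an analogue in \cite{BBCS}. The criterion for
finishing with simple points on a divisor, used in Lemma \ref{win}, is
standard: see \cite[Lemma 2.2]{CGG} and \cite[Lemma 2.5]{CCO}. Estimates with
a margin like those of \S3 are obtained for secant varieties, by a different
method, in \cite{TC}. What we add is the choice of a divisor whose degree is
highly divisible, and the observation that the simple points left on it
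outnumber the total error of the ordinary method.

Section 2 fixes the divisor. In \S3 we prove the theorem up to a margin linear
in $d$, and in \S4 we show that simple points on the divisor remove this
margin. In \S5 we produce these points and treat curves.

\medskip
\noindent{\bf Outline of the proof of the theorem}
\smallskip

Take $X=\mathbb P^2$ and a smooth curve $H$ of large fixed degree $a$. Forms
of degree $d$ cut out on $H$ a space of dimension about $ad$. A Horace step
moves points of $Z$ onto $H$ until they impose that many conditions there, and
then removes $H$. This lowers $d$ by $a$, and lowers by one the multiplicity
of each point on $H$. The difficulty is that the conditions come in packets of
size up to $m$, so that the required number may be missed.

Suppose that we accept this error. It is less than $m$ at each step and there
are about $d/a$ steps, so the total is less than $d$. This proves the theorem
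unless $\deg Z$ is within $Cd$ of $\binom{d+2}{2}$. The essential point is
that $C$ does not depend on $a$.

In the remaining range, many points of $Z$ have the same multiplicity $\mu$.
If $a$ is sufficiently divisible, the first $\mu-1$ steps can be carried out
with these points and with no error at all. After these steps, the roughly
$ad/\mu$ points used in the first one have become simple points of $H$. For
large $a$ there are many more than $Cd$ of them. We set some aside, apply the
approximate result to what is left, and then put them back one at a time.

\section{Configurations and residuals}

Maximal rank is an open condition and is unaffected by extending the field. So
we take $k$ algebraically closed, and read ``generic'' as ``in a dense open
subset of the parameter space''. We leave aside the trivial cases $m=0$ and
$\dim X=0$, and put
$$n=\dim X,\qquad \cN_d=\cM\otimes\cL^d,\qquad P(d)=\chi(X,\cN_d),\qquad
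\ell=\binom{m+n-1}{n}.$$
Thus each of our fat points has degree at most $\ell$. The polynomial $P$ has
leading term $\nu d^n/n!$, where $\nu\geq1$ is the degree of $\cL$. Since $P$
takes integer values, $n!P$ has integer coefficients. For a finite subscheme
$Z$ we write
$$h^i(Z,d)=\dim H^i(X,\cI_Z\otimes\cN_d).$$

On an integral variety a nonzero section of a line bundle is nonzero at a
generic point. Imposing points one after another, we get:
\begin{itemize}
\item[$(*)$] {\em If a space of sections of a line bundle on an integral
variety has dimension at most $s$, then none of its nonzero elements vanishes
at $s$ generic points.}
\end{itemize}

\subsection{The divisor}

From here to the end of \S4 we suppose that $n\geq2$ and that Theorem
\ref{main} holds in dimension $n-1$. Let $\lambda_j=\binom{j+n-2}{n-1}$ be the
degree of a $j$-fold point in dimension $n-1$. Then
$0=\lambda_0<\lambda_1<\dots<\lambda_m\leq\ell$, and hence
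\begin{equation}\label{shrink}
\lambda_{j-1}\leq\lambda_j-1\leq(1-1/\ell)\,\lambda_j\qquad(1\leq j\leq m).
\end{equation}

Fix an integer $a$ such that
$$\cL^a\text{ is very ample},\qquad a>6\ell^2,\qquad
n!\,(\lambda_1\cdots\lambda_m)^m\text{ divides }a,$$
and fix a general divisor $H\in|\cL^a|$. By Bertini's theorems for hyperplane
sections, valid in every characteristic \cite[\S6]{J}, $H$ is integral and is
smooth away from the singular locus of $X$. It contains no component of that
locus, so it is smooth in codimension one if $X$ is. Thus Theorem \ref{main}
applies to $H$, $\cL|_H$, $\cM|_H$. Set
$$Q(d)=\chi(H,\cN_d|_H)=P(d)-P(d-a)
=\frac{a\nu}{(n-1)!}\,d^{n-1}+O(d^{n-2}).$$
As $n!P$ has integer coefficients, $a$ divides $n!Q(d)$. Therefore
\begin{equation}\label{div}
\lambda_j^m\text{ divides }Q(d)\qquad(d\in\mathbb Z,\ 1\leq j\leq m).
\end{equation}

Choose $d_1\geq\ell$ so that, for all $d\geq d_1$, the bundles $\cN_d$ and
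$\cN_d|_H$ have no higher cohomology, the conclusion of Theorem \ref{main}
holds on $H$ in degree $d$, and
\begin{equation}\label{room}
Q(d)\geq6\ell d,\qquad Q(d-a)-(1-1/\ell)\,Q(d)\geq3\ell d.
\end{equation}
To see that (\ref{room}) can be achieved, note that both left sides are
polynomials of degree $n-1$ with positive leading coefficient. This suffices
for $n\geq3$. For $n=2$ the leading coefficients are $a\nu$ and $a\nu/\ell$,
and both exceed $6\ell$.

Below, ``for large $d$'' refers to a bound depending only on the data fixed so
far, and never on $Z$.

\subsection{The Horace step}

\begin{defn}
A {\bf configuration} is a disjoint union $Z$ of fat points of $X$ of
multiplicities at most $m$, of which some, called {\bf free}, are supported at
generic points of $X$, and the others, called {\bf constrained}, at generic
points of $H$. We put $\tr Z=\deg(Z\cap H)$, and say that $Z$ {\bf fits} in
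degree $d$ if $\tr Z\leq Q(d)$. The {\bf residual} $Z'$ is the subscheme with
ideal $(\cI_Z:\cI_H)$.
\end{defn}

The trace $Z\cap H$ is a generic union of fat points of $H$, and a constrained
$j$-fold point contributes $\lambda_j$ to $\tr Z$. The residual is the
configuration obtained by lowering each constrained multiplicity by one, so
that the constrained simple points disappear. We have
$\deg Z'=\deg Z-\tr Z$ and the residual exact sequence
\begin{equation}\label{seq}
0\longrightarrow\cI_{Z'}\otimes\cN_{d-a}\longrightarrow\cI_Z\otimes\cN_d
\longrightarrow\cI_{Z\cap H,H}\otimes\cN_d|_H\longrightarrow0.
\end{equation}

To {\em specialise} a free point is to make it constrained, keeping its
multiplicity. This preserves $\deg Z$ and, by semicontinuity, cannot decrease
$h^0(Z,d)$ or $h^1(Z,d)$. So we may specialise points when proving that either
number vanishes.

\begin{lem}\label{step}
Let $d\geq d_1$ and let $Z$ be a configuration which fits in degree $d$. Then
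\begin{enumerate}
\item $h^1(Z,d)\leq h^1(Z',d-a)$;
\item if $\tr Z=Q(d)$, then $h^0(Z,d)=h^0(Z',d-a)$;
\item $\tr Z'\leq Q(d-a)-3\ell d$; in particular $Z'$ fits in degree $d-a$.
\end{enumerate}
\end{lem}

\begin{proof}
By the theorem on $H$, restriction from $H^0(H,\cN_d|_H)$ to $Z\cap H$ is
surjective, and it is bijective if $\tr Z=Q(d)$. So the last sheaf in
(\ref{seq}) has no $H^1$, and in the case of equality it has no $H^0$. This
gives 1 and 2. By (\ref{shrink}) we have $\tr Z'\leq(1-1/\ell)\,Q(d)$, and 3
follows from (\ref{room}).
\end{proof}

\section{Vanishing with a margin}

Here we treat configurations whose degree is not too close to $P(d)$. For
these there is no need to fill the trace exactly.

\begin{lem}\label{under}
For large $d$, every configuration $Z$ which fits in degree $d$ and has
$\deg Z\leq P(d)-2d$ satisfies $h^1(Z,d)=0$, and hence
$h^0(Z,d)=P(d)-\deg Z$.
\end{lem}

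\begin{proof}
Choose $c$ greater than all the values $P(d)$ with $d_1\leq d<d_1+ma$. We
prove the following for all $d\geq d_1$, by induction on $d$:
\begin{quote}
if $Z$ fits in degree $d$ and $\deg Z\leq P(d)-d-c$, then $h^1(Z,d)=0$.
\end{quote}
This gives the lemma as soon as $d\geq\max(c,d_1)$.

For $d<d_1+ma$ there is no such $Z$. Let $d\geq d_1+ma$. Specialise free points
of $Z$ for as long as this can be done keeping $\tr Z\leq Q(d)$, and call the
result $Z$ again.

If no free point is left, the $m$-th residual of $Z$ is empty. Applying parts
1 and 3 of Lemma \ref{step} $m$ times, we get
$h^1(Z,d)\leq h^1(X,\cN_{d-ma})=0$.

If a free point is left, then $\tr Z>Q(d)-\ell\geq Q(d)-a$, and so
$$\deg Z'\leq P(d)-d-c-Q(d)+a=P(d-a)-(d-a)-c.$$
By Lemma \ref{step}, $Z'$ fits in degree $d-a$ and
$h^1(Z,d)\leq h^1(Z',d-a)$. The last number is zero by induction.
\end{proof}

\begin{lem}\label{over}
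For large $d$, every configuration $Z$ which fits in degree $d$ and has
$\deg Z\geq P(d)+3\ell d$ satisfies $h^0(Z,d)=0$.
\end{lem}

\begin{proof}
There are at most $Q(d)$ constrained points. Their total degree is at most
$\ell Q(d)$, which is at most $P(d)-2d$ for large $d$. We can therefore delete
free points one at a time, stopping at the first configuration $Y$ with
$\deg Y\leq P(d)-2d$. Then $\deg Y>P(d)-2d-\ell\geq P(d)-3d$, so
$h^0(Y,d)\leq3d$ by Lemma \ref{under}.

The deleted points have total degree at least $3\ell d$, so there are at least
$3d$ of them. Their supports are generic in $X$ and independent of $Y$. Now
apply $(*)$.
\end{proof}

\section{Candidates with many simple points}

We turn to configurations of degree close to $P(d)$. The terms below are those
of \cite{AH}, but the numerical conditions are different.

\begin{defn}
A {\bf $d$-candidate} is a configuration $Z$ such that
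$$P(d)\leq\deg Z<P(d)+\ell\qquad\text{and}\qquad\tr Z\leq Q(d)-3\ell d.$$
It is {\bf winning} if $h^0(Z,d)=0$.
\end{defn}

\begin{lem}\label{win}
For large $d$, every $d$-candidate with at least $3d$ constrained simple
points is winning.
\end{lem}

\begin{proof}
Write the candidate as a disjoint union $Z=Y\cup S$, where $S$ consists of
$3d$ constrained simple points, and put $W=H^0(X,\cI_Y\otimes\cN_d)$. The
configuration $Y$ fits in degree $d$, and
$\deg Y<P(d)+\ell-3d\leq P(d)-2d$. So Lemma \ref{under} gives
$$\dim W=P(d)-\deg Z+3d\leq3d.$$

The residual $Y'=Z'$ fits in degree $d-a$ by Lemma \ref{step}, and
$$\deg Y'=\deg Z-\tr Z\geq P(d)-Q(d)+3\ell d\geq P(d-a)+3\ell(d-a).$$
Hence $h^0(Y',d-a)=0$ by Lemma \ref{over}. The sequence (\ref{seq}) for $Y$
now shows that $W$ injects into $H^0(H,\cN_d|_H)$. The $3d$ points of $S$ are
generic in the integral variety $H$ and independent of $Y$. By $(*)$, no
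nonzero element of $W$ vanishes on $S$.
\end{proof}

\section{Proof of the theorem}

\subsection{A proposition implying the theorem}

We again allow any dimension $n\geq1$.

\begin{prop}\label{crit}
Let $X,\cL,\cM,m$ be as in Theorem \ref{main}. For large $d$, every generic
union $Z$ of fat points of multiplicities at most $m$ with
$P(d)\leq\deg Z<P(d)+\ell$ satisfies $h^0(Z,d)=0$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{all}]
Take $d$ large, so that $h^0(X,\cN_d)=P(d)$ and the proposition applies. If
$\deg Z\geq P(d)$, delete points until the degree lies in the range of the
proposition. Restriction to the smaller scheme is injective, hence so is
restriction to $Z$. If $\deg Z<P(d)$, add generic simple points until the
degree is $P(d)$. Restriction to the larger scheme is bijective, hence
restriction to $Z$ is surjective. This proves the theorem for $X$.

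Since $H^0(X,\cN_d)=0$ for $d\ll0$, the numbers $h^0(X,\cN_d)$ with $d<d_0$
have a maximum $b$. If $\deg Z\geq\ell b$, then $Z$ has at least $b$ points,
and by $(*)$ restriction is injective for all $d<d_0$. This proves the
corollary.
\end{proof}

\subsection{Proof of the proposition}

We use induction on $n$, the case $n=1$ being treated in \S\ref{curves}. Let
$n\geq2$. The proposition in dimension $n-1$ gives the theorem in that
dimension, so \S\S2--4 apply.

By (\ref{room}), $Z$ is a $d$-candidate, with no constrained point. It has at
least $P(d)/\ell$ points, so at least $P(d)/(m\ell)$ of them have the same
multiplicity $\mu$. This number grows like $d^n$. We shall specialise only
$O(d^{n-1})$ points, all of multiplicity $\mu$, so for large $d$ there are
enough of them.

If $\mu=1$, specialise $3d$ simple points. Since $3d\leq Q(d)-3\ell d$ by
(\ref{room}), the result is a $d$-candidate. It is winning by Lemma \ref{win},
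and so is $Z$.

Suppose that $\mu\geq2$, and put $\lambda=\lambda_\mu$ and $e_i=d-ia$. Starting
with $Z_0=Z$, we construct $e_i$-candidates $Z_i$ for $0\leq i\leq\mu-1$, and
integers $s_0,\dots,s_{\mu-2}$, with the following property:
\begin{quote}
the constrained part of $Z_i$ consists, for each $j$ with $0\leq j<i$, of
$s_j$ points of multiplicity $\mu-i+j$, and $\lambda^{m-1-j}$ divides $s_j$.
\end{quote}
Assume that $Z_i$ has been constructed and that $i\leq\mu-2$. The property
shows that $\lambda^{m-i}$ divides $\tr Z_i$, and by (\ref{div}) it divides
$Q(e_i)$. Therefore
$$s_i=\frac{Q(e_i)-\tr Z_i}{\lambda}$$
is an integer divisible by $\lambda^{m-1-i}$. It is positive because $Z_i$ is
an $e_i$-candidate, and it is at most $Q(e_i)=O(d^{n-1})$. Specialise $s_i$
free $\mu$-fold points of $Z_i$. The resulting configuration $T_i$ has
$\tr T_i=Q(e_i)$, and we set $Z_{i+1}=T_i'$. Its constrained part is as
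required. Moreover
$$\deg Z_{i+1}-P(e_{i+1})=\deg Z_i-P(e_i),\qquad
\tr Z_{i+1}\leq Q(e_{i+1})-3\ell e_{i+1},$$
the inequality by part 3 of Lemma \ref{step}. So $Z_{i+1}$ is an
$e_{i+1}$-candidate, and the construction is complete.

By semicontinuity and part 2 of Lemma \ref{step},
$$h^0(Z_i,e_i)\leq h^0(T_i,e_i)=h^0(Z_{i+1},e_{i+1}).$$
It is thus enough to show that $Z_{\mu-1}$ is winning. By (\ref{room}), the
number of its constrained simple points is
$$s_0=Q(d)/\lambda\geq Q(d)/\ell\geq6d\geq3e_{\mu-1}.$$
As $e_{\mu-1}\geq d-ma$ is large when $d$ is, Lemma \ref{win} applies. \qed

\subsection{The proposition in dimension one}\label{curves}

Let $X$ be a curve, and take $d$ large, so that
$h^0(X,\cN_d)=P(d)\leq\deg Z$. We follow \cite[\S7.3]{AH}.

\medskip
\noindent{\bf Characteristic zero.}
Let $W\subset H^0(X,\cN_d)$ be a subspace of dimension $w>0$. On a smooth dense
open set, trivialise $\cN_d$ and choose a function $t$ whose differential
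vanishes nowhere. A basis $f_1,\dots,f_w$ of $W$ is linearly independent over
$k$, which is the field of constants of the derivation $\partial/\partial t$
of $k(X)$. Its Wronskian is therefore nonzero. At a point $x$ where the
Wronskian does not vanish, the map $W\to\cN_d\otimes\cO_X/\cI_x^w$ is
bijective. So the elements of $W$ which vanish on a generic $j$-fold point
form a space of dimension $\max(w-j,0)$. Imposing the points of $Z$ one after
another gives $h^0(Z,d)=0$.

\medskip
\noindent{\bf Positive characteristic.}
Now $X$ is smooth, say of genus $g$. By Riemann--Roch, the degree $\delta$ of
$\cN_d(-Z)$ is at most $g-1$. If $\delta<0$ there is nothing to prove.
Otherwise the line bundles of degree $\delta$ with a nonzero section form the
image of $X^\delta$ in $\Pic^\delta(X)$. This is a proper closed subset,
because $\Pic^\delta(X)$ has dimension $g$.

Since $Z$ has at least $P(d)/m$ points, for large $d$ some $g$ of them have
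the same multiplicity $\mu$. Write $Z=\mu(x_1+\dots+x_g)+E$ and fix $E$. The
morphism
$$X^g\longrightarrow\Pic^\delta(X),\qquad
(x_1,\dots,x_g)\longmapsto\cN_d\bigl(-E-\mu(x_1+\dots+x_g)\bigr)$$
is surjective. Indeed, every line bundle of degree $g$ has a nonzero section,
and multiplication by $\mu$ on an abelian variety is surjective in every
characteristic. For generic $x_1,\dots,x_g$ the bundle $\cN_d(-Z)$ therefore
lies outside the closed subset above, that is, $h^0(Z,d)=0$. \qed

\begin{thebibliography}{BBCS}

\bibitem[AH]{AH} J. Alexander, A. Hirschowitz, {\em An asymptotic vanishing
theorem for generic unions of multiple points}, Invent. Math. 140 (2000),
303--325. Numbering refers to arXiv:alg-geom/9703037.

\bibitem[BBCS]{BBCS} E. Ballico, M. C. Brambilla, F. Caruso, M. Sala,
{\em Postulation of general quintuple fat point schemes in $\mathbb P^3$},
arXiv:1103.5317.

\bibitem[BC]{BC} E. Ballico, L. Chiantini, {\em Nodal curves and postulation
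of generic fat points on surfaces}, arXiv:math/9804073.

\bibitem[BO]{BO} M. C. Brambilla, G. Ottaviani, {\em On the
Alexander--Hirschowitz theorem}, J. Pure Appl. Algebra 212 (2008), 1229--1251.

\bibitem[CCO]{CCO} E. Carlini, M. V. Catalisano, A. Oneto, {\em On the Hilbert
function of general fat points in $\mathbb P^1\times\mathbb P^1$},
arXiv:1711.06193.

\bibitem[CGG]{CGG} M. V. Catalisano, A. V. Geramita, A. Gimigliano,
{\em Higher secant varieties of Segre--Veronese varieties}, in: Projective
varieties with unexpected properties, de Gruyter, 2005, 81--107.

\bibitem[Ch]{Ch} K. A. Chandler, {\em A brief proof of a maximal rank theorem
for generic double points in projective space}, Trans. Amer. Math. Soc. 353
(2001), 1907--1920.

\bibitem[Hi]{Hi} A. Hirschowitz, {\em La m\'ethode d'Horace pour
l'interpolation \`a plusieurs variables}, Manuscripta Math. 50 (1985),
337--388.

\bibitem[J]{J} J.-P. Jouanolou, {\em Th\'eor\`emes de Bertini et
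applications}, Progress in Mathematics 42, Birkh\"auser, 1983.

\bibitem[TC]{TC} A. Taveira Blomenhofer, A. Casarotti, {\em Nondefectivity of
invariant secant varieties}, arXiv:2312.12335.

\end{thebibliography}

\end{document}
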